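\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newcommand{\pf}{\noindent{\bf Proof}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\kb}{{\bar k}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\spc}{\operatorname{sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
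\newcommand{\GL}{\operatorname{GL}}
\newcommand{\To}{\longrightarrow}
\newcommand{\subs}{\subseteq}

\begin{document}
\title{Covers of semiabelian varieties over an algebraically closed field of arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

The exponential map of a complex semiabelian variety $G$ fits into an exact sequence
$$0\To \Lambda\To \Lie G\overset{\exp}{\To} G(\C)\To 0.$$
Forget the topology, and keep only the addition on $\Lie G$ and the field structure on $\C$. What remains is an instance of a {\bf group cover}: an exact sequence
\begin{equation}\label{cover}
0\To \Lambda\To H\overset{\ex}{\To} G(F)\To 0
\end{equation}
in which $F$ is an algebraically closed field, $H$ is a divisible torsion-free abelian group and $\bigcap_n n\Lambda=0$. An isomorphism of covers consists of a field isomorphism over a given field of definition $k$ of $G$ and a compatible isomorphism of the middle groups.

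\medskip
{\em Which data determine a cover up to isomorphism?}
\medskip

Zilber [Zi] showed that for $G=\Gm$, $\Lambda\cong\Z$ and characteristic zero the field $F$ is enough. He asked for versions in positive characteristic and for abelian varieties. Bays and Zilber [BZ] completed the proof and treated $\Gm$ in characteristic $p$. After work of Gavrilovich [G] and Bays [B], Bays, Hart and Pillay [BHP] settled the case where $G$ is a product of an abelian variety and a torus and $k$ is a number field. In that case a cover which respects algebraic subgroups is determined by $F$ and by the restriction of $\ex$ to $\Q\Lambda$. For general $G$ and $k$ they determine the cover by its restriction to the whole of $G(\kb)$. They point out that non-split $G$ are problematic, since Kummer theory fails at the deficient points of Jacquinot and Ribet [JR].

Here we answer the question for every semiabelian variety over every finitely generated field, in all characteristics. Apart from $F$ and the kernel there is exactly one invariant, the logarithm of a single explicit point, and all of its possible values occur.

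\begin{Notation}\rm
Throughout, $k$ is a finitely generated field of characteristic $p\ge0$, $\Gamma=\Aut(\kb/k)$, and $F\supseteq\kb$ is algebraically closed. We fix an extension
$$0\To\Gm^t\To G\To A\To 0$$
over $k$, where $A$ is an abelian variety all of whose endomorphisms are defined over $k$. Any semiabelian variety has this form after a finite extension of $k$. The class of the extension is $q=(q_1,\dots,q_t)\in A^\vee(k)^t$.

For a semiabelian variety $X$, let $\hat X(F)$ be the $\Q$-vector space of {\bf division sequences} $(x_n)_{n\ge1}$, where $x_n\in X(F)$ and $mx_{mn}=x_n$. The sequences with $x_1=0$ form the Tate module $TX=\prod_\ell T_\ell X$. The product includes $\ell=p$ if $p>0$; if $p=0$ we put $T_pX=0$. Let $VX=TX\otimes\Q$ and $V_\ell X=T_\ell X\otimes\Q$. A subgroup of $VX$ is open if it contains $nTX$ for some $n\ge1$.
\end{Notation}

The map $h\mapsto(\ex(h/n))_n$ identifies the group $H$ of (\ref{cover}) with a subspace of $\hat G(F)$, and $\Lambda$ with a dense subgroup of $TG$. By {\bf the kernel} we always mean this subgroup of $TG$; to give it is to give the restriction of $\ex$ to $\Q\Lambda$. Two covers $H,H'$ of $G(F)$ are isomorphic when $\sigma H=H'$ for some $\sigma\in\Aut(F/k)$. They are {\bf isomorphic over the kernel} if $\sigma$ can be chosen to fix $\Lambda$ pointwise, or equivalently to fix the torsion points of $G$.

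\begin{Definition}\label{alg}\rm
For a semiabelian subvariety $X\subs G^n$ put $H_X=H^n\cap\hat X(F)$. The cover is {\bf algebraic} if for all such $X$

(C1) $\ex(H_X)=X(F)$;

(C2) a coordinate projection which maps $X$ onto $X'$ maps $H_X$ onto $H_{X'}$.
\end{Definition}

These are in substance the axioms (A6) and (A9) of [BHP]. The exponential cover satisfies them, with $H_X=\Lie X$, and so does every cover of $\Gm$. An algebraic cover of $G$ induces a cover $H(X)\subs\hat X(F)$ of each $X$ isogenous to a subquotient of a power of $G$, and the kernel $\Lambda_X$ of $H(X)$ depends only on $\Lambda$ (Lemma~\ref{functor}).

Let $B\subs(A^\vee)^t$ be the identity component of the Zariski closure of $\Z q$. Fix a positive multiple $b$ of $q$ which lies in $B$. Then $\Z b$ is dense in $B$, and $B=0$ if and only if $G$ is isogenous to $\Gm^t\times A$. We identify an abelian variety with its bidual so that polarisations are symmetric. Let $f_1,\dots,f_r$ be a basis of the group of homomorphisms $f:B\to B^\vee$ with $f^\vee=-f$. Thus $r$ is the rank of $\End B$ minus the Picard number of $B$.

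\begin{Definition}\label{ribet}\rm
For $y\in B$ let $R_y$ be the extension of $B$ by $\Gm^r$ with class $(2f_1y,\dots,2f_ry)$. The Poincar\'e bundle $\mathcal P$ makes the $R_y$ into a semiabelian scheme over $B$. The bundle $(1,f_i)^*\mathcal P$ on $B$ is symmetric, and it is algebraically trivial because $f_i+f_i^\vee=0$. So its square $(1,2f_i)^*\mathcal P$ is trivial. Hence there is a unique section $y\mapsto z(y)\in R_y$ such that $z(y)$ lies above $y$ and $z(0)=0$. We put
$$R=R_b,\qquad z=z(b)\in R(k),$$
and call $z$ {\bf the Ribet point of $G$}.
\end{Definition}

This is the construction of [JR], applied to all antisymmetric homomorphisms at once. We shall see that $R$ is isogenous to a subquotient of a power of $G$. So the division sequences of $z$ which lie in $H(R)$ form a coset of $\Lambda_R$, which we denote by $\log_Hz$.

\begin{Theorem}\label{main}
Let $H$ be an algebraic cover of $G(F)$ with kernel $\Lambda$.

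(i) If $H'$ is an algebraic cover of $G(F)$ with kernel $\Lambda$ and $\log_{H'}z=\log_Hz$, then $H$ and $H'$ are isomorphic over the kernel.

(ii) Every division sequence of $z$ belongs to $\log_{H'}z$ for some algebraic cover $H'$ of $G(F)$ with kernel $\Lambda$.

(iii) The algebraic covers of $G(F)$ with kernel $\Lambda$, up to isomorphism over the kernel, form a principal homogeneous space under
$$TR/(\Lambda_R+\Omega).$$
Here $\Omega=0$ if $p=0$, while for $p>0$ it is an open subgroup of $T_pR$ which does not depend on $F$ or $\Lambda$.
\end{Theorem}

\begin{Corollary}\label{count}
Let $\Lambda$ be the kernel of an algebraic cover of $G(F)$.

(i) If $G$ is isogenous to $\Gm^t\times A$, the algebraic cover with kernel $\Lambda$ is unique up to isomorphism over the kernel.

(ii) Otherwise, if $\Lambda$ is countable, there are exactly $2^{\aleph_0}$ such covers. For $\Lambda$ of finite rank this stays true when isomorphisms are not required to fix the kernel pointwise.

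(iii) If $p=0$ and $\Lambda$ is finitely generated, the group in Theorem~\ref{main}(iii) is $(\hat\Z/\Z)^{2\dim B+r}$.
\end{Corollary}

An uncountable $F$ is determined over $\kb$ by its cardinality. So, for a countable kernel, categoricity over the kernel in uncountable cardinals holds precisely when $G$ splits up to isogeny. For $G=\Gm$ and $k=\Q$ we recover the theorem of [Zi], since $\Gamma$ is transitive on the topological generators of $T\Gm$. For a non-split example let $A$ be an elliptic curve, $t=1$ and $q$ of infinite order. If $\End A=\Z$ then $R=A^\vee$, and the invariant is the logarithm of $q$. If $\End A$ is an imaginary quadratic order then $R$ is isogenous to $G$, and there is one more adelic parameter.

The arithmetic input is the following theorem. For a point $x$ with division sequence $\hat x$ write
$$\kappa_x(\sigma)=\sigma\hat x-\hat x.$$
On a group of automorphisms fixing $x$ and the torsion points, $\kappa_x$ is a homomorphism which does not depend on $\hat x$.

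\begin{Theorem}\label{kummer}
Let each of $S$ and $S'$ be a product of an abelian variety and a torus over $k$, and let $\Gamma_0\subs\Gamma$ be the subgroup fixing all torsion points of $S\times S'$. If $s\in S(k)$ generates a Zariski dense subgroup of $S$, then $\kappa_s(\Gamma_0)$ is open in $TS$.
\end{Theorem}

In characteristic zero this is the Kummer theory of Ribet [Ri] and Bertrand [Be]; see also [BHP] and [J]. In characteristic $p$, Jossen [J] treats each prime $\ell\ne p$ separately, for all 1-motives, while his adelic refinement is conditional. We replace the usual appeal to Serre's theorem on homotheties by a Frattini argument and a comparison of Frobenius weights. At $\ell=p$ we adapt an argument of Ambrosi [A], which rests on D'Addezio's work [DA] on $F$-isocrystals.

Corollary~\ref{count} leaves the question of which of the $2^{\aleph_0}$ covers is the exponential one. In the last section we define, in terms of finite \'etale covers of $B$, what it means for an algebraic cover to be {\em horizontal}, and prove the following.

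\begin{Theorem}\label{hor}
Let $p=0$. Two horizontal covers of $G(F)$ which induce the same kernel on $\Gm^t\times A$ are isomorphic. For $k\subs\C$ the exponential cover of $G(\C)$ is horizontal.
\end{Theorem}

This describes the universal cover of any complex semiabelian variety algebraically, up to isomorphism. We take the kernel as given throughout. Deciding which kernels are conjugate under $\Gamma$ amounts to computing the image of Galois on $TG$, and we do not address that problem.

Section 2 proves Theorem~\ref{kummer} and Section 3 deduces Theorem~\ref{main}. The passage from $\kb$ to an arbitrary $F$ could be quoted from [BHP]. We include a short algebraic proof of it, so that no model theory is needed.

\section{Proof of the arithmetic theorem}

A finite extension of $k$ can only shrink $\Gamma_0$. So we may assume that $S_0=S\times S'$ is $A_0\times\Gm^{t_0}$, with all endomorphisms defined over $k$. Put $n=2\dim A_0+t_0$ and
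$$\Delta=\Gamma/\Gamma_0\subs\prod_\ell\GL(T_\ell S_0).$$
Cohomology is continuous, and ``almost all'' means all but finitely many. We use the following facts, in which $C$ is any abelian variety over $k$.

\medskip
(F1) For $\ell\ne p$ the $\Gamma$-module $V_\ell C$ is semisimple, with endomorphism ring $\End_kC\otimes\Q_\ell$. For almost all $\ell$ the module $C[\ell]$ is semisimple, with endomorphism ring $\End_kC\otimes\Z/\ell$. See [FW], Ch.~VI, for $p=0$, and [Za], Theorem 1.2 and Corollaries 2.3 and 2.7, for $p>0$.

(F2) For $p>0$ the $\Gamma$-module $V_pC$ is semisimple ([DA], Theorem 1.1.2).

(F3) $S(k)$ is the product of a finite group and a free abelian group. For the abelian factor this is the Mordell--Weil--Lang--N\'eron theorem. For $k^\times$ it follows by taking divisors on a normal model, whose group of units is finitely generated.

(F4) Let $\phi\in\Gamma$ be a Frobenius element at a closed point, with residue field of size $Q$, of a model of $k$ over which $S_0$ has good reduction. For $\ell\nmid Q$ its eigenvalues on $T_\ell A_0$ are algebraic integers $\alpha_i$, independent of $\ell$, with $|\alpha_i|=Q^{1/2}$ (Weil). On $T_\ell\Gm$ it acts as $Q$.

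\medskip
By (F4) there are no equivariant maps between the abelian and toric parts of $V_\ell S$, nor of $S[\ell]$ for almost all $\ell$. So (F1) holds for $S$ too. Also, for every $\ell$, no non-zero vector of $V_\ell S_0$ is fixed by an open subgroup of $\Gamma$. Indeed, $V_\ell S_0$ extends to a lisse sheaf on a suitable model (with constant $p$-rank if $\ell=p$), and such a vector would give infinitely many points of a reduction of $S_0$ over one finite field.

\begin{Lemma}\label{frattini}
Let $N$ be the kernel of $\Delta\to\GL(T_\ell S_0)$. Let $W$ be $V_\ell S_0$ or $S_0[\ell]$, and let $f:N\to W$ be a continuous $\Delta$-equivariant homomorphism. Then
$$n!\,(\delta^{n!}-1)f(N)=0\quad\mbox{ for all }\delta\in\Delta.$$
\end{Lemma}
\pf Let $\Sigma$ be a Sylow pro-$\ell$ subgroup of $N$, and let $g\in\Delta$ normalise $\Sigma$. For $\ell'\neq\ell$ the image of $\Sigma$ in $\GL(T_{\ell'}S_0)$ is a finite $\ell$-group. So it consists of monomial matrices in some basis over $\bar\Q_{\ell'}$. The $n!$-th powers of its elements are diagonal, and they generate an abelian group normalised by $g$. This group has at most $n$ isotypic components, and $g$ permutes them. Hence $g^{n!}$ preserves each component and commutes with the group.

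Since $\Sigma$ acts trivially on $T_\ell S_0$, it follows that $g^{n!}$ commutes with $\tau^{n!}$ in $\Delta$ for all $\tau\in\Sigma$. Thus $n!(g^{n!}-1)f(\Sigma)=0$. Now $f(\Sigma)=f(N)$, as $f(N)$ is a pro-$\ell$ group. By the Frattini argument every $\delta\in\Delta$ is congruent modulo $N$ to some $g$ normalising $\Sigma$, and $N$ acts trivially on $W$.\qed

\begin{Lemma}\label{h1}
$H^1(\Delta,V_\ell S_0)=0$ for all $\ell$, and $H^1(\Delta,S_0[\ell])=0$ for almost all $\ell$.
\end{Lemma}
\pf Keep the notation of Lemma~\ref{frattini}, and let first $W=V_\ell S_0$. The $\ell$-adic Lie group $\Delta/N$ acts semisimply on $W$, by (F1) and (F2). So its Lie algebra $\mathfrak g$ is reductive and acts semisimply, and $W^{\mathfrak g}=0$. Therefore $H^1(\mathfrak g,W)=0$ ([HS], Theorem 10), and so $H^1(\Delta/N,W)=0$ ([L], V.2.4.10). For any $f$ as in Lemma~\ref{frattini}, $\Delta$ acts on the span of $f(N)$ through a compact $\ell$-adic Lie group of finite exponent, that is through a finite group. Hence $f=0$. The inflation-restriction sequence gives the first statement.

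Now let $W=S_0[\ell]$ with $\ell$ large, and let $\Delta_j$ be the kernel of $\Delta\to\GL(S_0[\ell^j])$. By [N], Theorem E, if a subgroup of $\GL_n(\mathbb F_\ell)$ acts semisimply on $\mathbb F_\ell^n$ and $\ell$ is large compared with $n$, then its $H^1$ with values in $\mathbb F_\ell^n$ vanishes. So $H^1(\Delta/\Delta_1,W)=0$. It remains to show that a continuous equivariant homomorphism $f:\Delta_1\to W$ is zero.

By (F4), $n!(\phi^{n!}-1)$ is invertible on $W$ for large $\ell$. So $f(N)=0$ by Lemma~\ref{frattini}, and by continuity $f(\Delta_j)=0$ for some $j$. For $i\ge1$ the $\Delta$-module $\Delta_i/\Delta_{i+1}$ embeds in $\End(A_0[\ell])\oplus\End(\mu_\ell^{t_0})$. There the eigenvalues of $\phi$ are the reductions of the numbers $\alpha_u/\alpha_v$ and $1$. These numbers have absolute value $1$, so they differ from the $\alpha_u$ and from $Q$. They remain different modulo the primes above $\ell$ when $\ell$ is large. Hence there is no non-zero equivariant map $\Delta_i/\Delta_{i+1}\to W$, and descending induction gives $f=0$.\qed

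The next lemma takes the place of the Tate conjecture at $p$. Its proof follows that of the main theorem of [A].

\begin{Lemma}\label{ppart}
Let $p>0$, let $C$ be an abelian variety over $k$, and let $a\in C(k)$ generate a Zariski dense subgroup. For every non-zero quotient $W$ of the $\Gamma$-module $V_pC$, the class of $\kappa_a$ in $H^1(\Gamma,W)$ is non-zero.
\end{Lemma}
\pf Choose a smooth connected variety $U$ over a finite field, with function field $k$, over which $C$ extends to an abelian scheme with constant slopes and $a$ extends to a section. The 1-motive $[\Z\to C]$, $1\mapsto a$, has a $p$-divisible group $J$, an extension of $\Q_p/\Z_p$ by $C[p^\infty]$. Its \'etale Tate space $V_pJ$ is the extension of $\Q_p$ by $V_pC$ defined by $\kappa_a$. The contravariant Dieudonn\'e functor gives an exact sequence of $F$-isocrystals on $U$,
$$0\To{\bf 1}\To\DD(J)\To\DD(C[p^\infty])\To0 .$$
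We need four known results.

(a) The functor $\DD$ is fully faithful up to isogeny. The subobjects of slope zero of $\DD(J)$ correspond to the $\Gamma$-submodules of the dual of $V_pJ$. (See [A], \S3, and the proof of [DA], Theorem 5.1.6.)

(b) $\DD(J)$ and $\DD(C[p^\infty])$ are overconvergent, and the latter is semisimple among overconvergent $F$-isocrystals ([A], \S3, in particular Corollary 3.3.3.1). Forgetting overconvergence is a fully faithful functor [K].

(c) Let $\NN$ be a subobject of an $F$-isocrystal which is overconvergent and has constant slopes. Let $\bar\NN$ be the smallest overconvergent subobject containing $\NN$. Then the slope filtrations of $\NN$ and $\bar\NN$ have the same first step ([DA], Theorem 1.2.2).

(d) Over $k$ one has $\End(C[p^\infty])\otimes\Q=\End_kC\otimes\Q_p$ ([dJ], Theorem 2.6). The map $C(k)\otimes\Q_p\to{\rm Ext}^1(\Q_p/\Z_p,C[p^\infty])\otimes\Q$ which sends $a$ to the class of $J$ is injective ([A], \S2).

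Suppose that the class vanishes in $H^1(\Gamma,W)$. Then $V_pC\to W$ extends equivariantly to $V_pJ$. By (a) we get a non-zero $\NN\subs\DD(J)$ of slope zero with $\NN\cap{\bf1}=0$. By (c) the part of slope zero of $\bar\NN$ is $\NN$. So $\bar\NN\cap{\bf1}=0$, and $\bar\NN$ embeds in $\DD(C[p^\infty])$. By (b) this embedding has a retraction. We obtain a morphism $\DD(C[p^\infty])\to\bar\NN\subs\DD(J)$ whose composite with the projection to $\DD(C[p^\infty])$ is non-zero.

By (a) this comes from a morphism $J\to C[p^\infty]$, up to isogeny, whose restriction $f$ to $C[p^\infty]$ is non-zero. The push-out of $J$ along $f$ splits. By (d), $f\in\End_kC\otimes\Q_p$ and $f(a)=0$ in $C(k)\otimes\Q_p$. But evaluation at $a$ is injective on $\End_kC$, since $\Z a$ is dense, and it stays injective after tensoring with $\Q_p$. This is a contradiction.\qed

\pf {\bf of Theorem~\ref{kummer}.} The rest is Ribet's method. The group $K=\kappa_s(\Gamma_0)$ is a closed $\Gamma$-submodule of $TS$, so it is the product of its components $K_\ell$. We show that $K_\ell$ spans $V_\ell S$ for every $\ell$, and that $K_\ell=T_\ell S$ for almost all $\ell$.

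Let $W=V_\ell S/\Q_\ell K_\ell$. The image of the cocycle $\kappa_s$ in $W$ vanishes on $\Gamma_0$, so it is inflated from $\Delta$. Since $W$ is a direct summand of $V_\ell S_0$, Lemma~\ref{h1} shows that its class is zero. If $\ell=p$, then $V_pS$ is the Tate space of the abelian factor of $S$, and $W=0$ by Lemma~\ref{ppart}. Let $\ell\ne p$ and suppose $W\neq0$. By (F1) there is a non-zero $f\in\End S\otimes\Q_\ell$ which factors through $W$. Then $f(s)$ lies in the kernel of the Kummer map $S(k)\otimes\Q_\ell\to H^1(\Gamma,V_\ell S)$, which is injective by (F3). So $f(s)=0$, contrary to the density of $\Z s$.

By (F3) the injection $\End S\to S(k)$, $f\mapsto f(s)$, stays injective modulo $\ell$ for almost all $\ell$. Let $\ell$ be large, and suppose that $K_\ell$ does not map onto $S[\ell]$. By (F1) some $f\in\End S$, not divisible by $\ell$, kills its image. By Lemma~\ref{h1} the class of $f(s)$ in $H^1(\Gamma,S[\ell])$ is zero. So $f(s)\in\ell S(k)$, a contradiction. Nakayama's lemma now gives $K_\ell=T_\ell S$.\qed

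\section{Theorem~\ref{main}}

From now on we work with semiabelian varieties over $\kb$ up to isogeny, and $\Hom$ denotes homomorphisms tensored with $\Q$. This is an abelian category in which every object has finite length. An object $X$ is given by its abelian quotient $X^\ab$, the $\Q$-space $X^*$ of characters of its torus, and the linear map
$$u_X:X^*\To (X^\ab)^\vee(\kb)\otimes\Q$$
which records the extension class. A morphism $X\to Y$ is a pair $f:X^\ab\to Y^\ab$, $g:Y^*\to X^*$ with $u_Xg=f^\vee u_Y$ ([De], 10.2).

Let $\CC$ be the full subcategory of subquotients of powers of $G$. For an abelian variety $C\in\CC$ define $P(C)$ by
$$P(C)^\ab=C,\qquad P(C)^*=\Hom(B,C^\vee),\qquad u_{P(C)}(h)=h(b).$$
The last map is injective, because $\Z b$ is dense in $B$.

\begin{Lemma}\label{proj}
(i) For $X\in\CC$ the image of $u_X$ lies in $\Hom(B,(X^\ab)^\vee)\,b$.

(ii) $P(C)\in\CC$, and $\Hom(P(C),X)=\Hom(C,X^\ab)$ for $X\in\CC$.

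(iii) The objects $P(C)$ and the tori of $\CC$ are projective in $\CC$.
\end{Lemma}
\pf (i) This holds for $G^n$. It passes to subobjects, because $g$ is surjective for a monomorphism. It passes to quotients, because $f^\vee$ has a left inverse for an epimorphism.

(ii) Let $g_1,\dots,g_n$ span $\Hom(C,A)$. They embed $C$ in $A^n$; let $X\subs G^n$ be the preimage of $C$. The image of $u_X$ is spanned by the points $g_i^\vee(q_j)$. It is all of $\Hom(B,C^\vee)b$, since every morphism $B\to C^\vee$ extends to $(A^\vee)^t$. A linear section of $u_X$ over its image defines an epimorphism $X\to P(C)$. The formula for $\Hom$ follows from (i) and the injectivity of $u_{P(C)}$.

(iii) The functors $X\mapsto X^\ab$ and $X\mapsto X^*$ are exact, with values in semisimple categories.\qed

By (i) and our assumption on $k$, every object of $\CC$ has a model over $k$ with split torus and with abelian quotient $k$-isogenous to a subvariety of a power of $A$. All morphisms between such models are $\Gamma$-invariant. We always use these models. Then $\Aut(F/k)$ acts on the exact sequence of exact functors on $\CC$
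$$0\To VX\To\hat X(F)\To M_F(X)\To0,\qquad M_F(X)=X(F)\otimes\Q.$$
For $x\in M_F(X)$, and for $\sigma$ fixing $x$ and $VX$, we again write $\kappa_x(\sigma)=\sigma\hat x-\hat x\in VX$, where $\hat x$ is any lift of $x$.

The variety $R$ is the quotient of $P(B)$ by the subtorus $W$ on which the antisymmetric elements of $P(B)^*=\Hom(B,B^\vee)$ vanish. In particular $R\in\CC$. Fix $x_0\in M_\kb(P(B))$ above $z$. Averaging over its conjugates, we may assume that $\Gamma$ fixes $x_0$.

\begin{Lemma}\label{functor}
The algebraic covers of $G(F)$ correspond, by evaluation at $G$, to the exact subfunctors $H(X)\subs\hat X(F)$ such that
\begin{equation}\label{dense}
H(X)+K=\hat X(F)\quad\mbox{for every open subgroup }K\subs VX.
\end{equation}
The functor $L(X)=H(X)\cap VX$ is exact, is dense in $VX$, and depends only on $\Lambda$.
\end{Lemma}
\pf Such a subfunctor clearly gives an algebraic cover, and is determined by it. Conversely, let $H$ be algebraic. For $X=X_1/X_2$ with $X_2\subs X_1\subs G^n$, let $H(X)$ be the image of $H_{X_1}$.

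Let $f:X\to X'=X_1'/X_2'$ be a morphism, and let $Y\subs X_1\times X_1'$ be the connected preimage of its graph. Then $Y$ projects onto $X_1$, so $H_Y$ projects onto $H_{X_1}$ by (C2). Hence $fH(X)\subs H(X')$. If $f$ is an epimorphism, then $Y$ also projects onto $X_1'$, and equality holds. So $H(X)$ is independent of the presentation, is functorial, and preserves epimorphisms. If $X_2\subs X_3\subs X_1$, then $H_{X_1}\cap\hat X_3(F)=H_{X_3}$, which gives left exactness.

By (C1), $H_{X_1}+TX_1=\hat X_1(F)$. Multiplying by integers and passing to the quotient gives (\ref{dense}), and with it the density of $L$. The functor $L$ is the kernel of the epimorphism of exact functors $H\to M_F$, so it is exact. Finally, $L(X)$ is the image of $(\Q\Lambda)^n\cap VX_1$.\qed

If $E$ is algebraically closed and $\kb\subs E\subs F$, the preimage of $M_E$ in $H$ is an algebraic cover of $G(E)$ with the same kernel. We call it the restriction of $H$ to $E$.

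\begin{Definition}\rm
Let $D\subs M$ be exact functors from $\CC$ to $\Q$-vector spaces. An element $x\in M(X)$ is {\bf free over $D$} if $f(x)\notin D(Y)$ for every non-zero morphism $f:X\to Y$. A {\bf basis of $M$ over $D$} is a family $x_j\in M(P_j)$, where each $P_j$ is $\Gm$ or $P(C)$ with $C$ simple, such that the natural map
$$D\oplus\bigoplus_j\Hom(P_j,-)\To M$$
is an isomorphism.
\end{Definition}

The map is injective precisely when each finite subfamily, viewed as a point of the product of the $P_j$, is free over $D$.

\begin{Lemma}\label{basis}
$M$ has a basis over $D$.
\end{Lemma}
\pf Take a maximal family for which the map is injective. Its image $D'$ is exact, so $M/D'$ is exact. If $M/D'\ne0$, it is non-zero on a simple object $C$. Let $P=P(C)$, or $P=\Gm$ if $C=\Gm$. Lift an element of $M(C)\setminus D'(C)$ to $x\in M(P)$.

Suppose $f:P\to Y$ is non-zero and $f(x)\in D'(Y)$. By exactness of $M/D'$ we may replace $Y$ by the image of $f$, and then by a simple quotient. By Lemma~\ref{proj}(ii), $f$ is now the projection $P\to C$ followed by an isomorphism, contrary to the choice of $x$. So $x$ is free over $D'$, contradicting maximality.\qed

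The following lemma is our form of the back-and-forth argument of [Zi].

\begin{Lemma}\label{approx}
Let $E\supseteq\kb$ be a countable algebraically closed field, algebraic over a subfield $E_0\supseteq k$, and let $\Pi$ be a closed subgroup of $\Aut(E/E_0)$. Let $H,H'$ be algebraic covers of $G(E)$, and let $D\subs M_E$ be an exact subfunctor. Assume:

(a) the preimages of $D$ in $H$ and in $H'$ are equal, and $\Pi$ fixes them pointwise;

(b) if $P=P(C)\times\Gm^j\in\CC$, $x\in M_E(P)$ is free over $D$, and $U$ is an open subgroup of $\Pi$ fixing $x$, then $\kappa_x(U)$ is open in $VP$.

\noindent Then $\sigma H=H'$ for some $\sigma\in\Pi$.
\end{Lemma}
\pf By (a) the covers have the same $L$, and $\Pi$ fixes every $VX$. Let $x_1,x_2,\dots$ be a basis of $M_E$ over $D$, and choose $h_j\in H(P_j)$ above $x_j$. Enumerate $E$ as $a_1,a_2,\dots$, and put $\sigma_0=1$.

Suppose that $\sigma_{n-1}h_j\in H'(P_j)$ for $j<n$. Let $U$ be the stabiliser in $\Pi$ of $a_1,\dots,a_n,x_1,\dots,x_n$. Apply (b) to $(x_1,\dots,x_n)$. It shows that the values $\kappa_{x_n}(\tau)$, for $\tau\in U$ fixing $h_1,\dots,h_{n-1}$, form an open subgroup of $VP_n$. By (\ref{dense}) one such $\tau$ satisfies
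$$\sigma_{n-1}\tau h_n=\sigma_{n-1}h_n+\kappa_{x_n}(\tau)\in H'(P_n).$$
Put $\sigma_n=\sigma_{n-1}\tau$.

The sequence $\sigma_n$ terminates or converges in $\Pi$, and its limit $\sigma$ sends each $h_j$ into $H'$. So $\sigma H\subs H'$. Both functors map onto $M_E$ with kernel $L$, and hence they are equal.\qed

We first apply this over $\kb$. Let $\Gamma_0\subs\Gamma$ be the subgroup fixing the torsion of $\Gm^t\times A$, and $\Gamma_1\subs\Gamma_0$ the subgroup fixing the torsion of $G$. Theorem~\ref{kummer}, applied over finite extensions of $k$ with $S'=\Gm^t\times A$, reads as follows.

\medskip
(K) If $S\in\CC$ is a product of an abelian variety and a torus, $s\in M_\kb(S)$ is free over $0$, and $U$ is an open subgroup of $\Gamma_0$ fixing $s$, then $\kappa_s(U)$ is open in $VS$.
\medskip

Let $e:VC\times VC^\vee\to V\Gm$ be the Weil pairing, taken to be zero on the $p$-components. Away from $p$, the Tate module of $X\in\CC$ is dual to that of the 1-motive defined by $u_X$ ([De], 10.2). Hence, with a sign depending only on conventions,
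\begin{equation}\label{dual}
\chi(\sigma v-v)=\pm\, e\big(v^\ab,\kappa_{u_X(\chi)}(\sigma)\big)
\qquad(\sigma\in\Gamma_0,\ v\in VX,\ \chi\in X^*).
\end{equation}

We also need transport in finite \'etale covers $Y\to B$ over $\kb$ whose monodromy group has order prime to $p$ (no condition if $p=0$). By the Serre--Lang theorem ([M], \S18), $Y$ splits after pull-back along $[m]:B\to B$, for some $m$ prime to $p$. So for each $w$ in the fibre over $0$ there is a unique $s_w:B\to Y$ which lifts $[m]$ and has $s_w(0)=w$. Given a division sequence $\hat b=(b_m)$ of $b$, the map $w\mapsto s_w(b_m)$ is a bijection from the fibre over $0$ to the fibre over $b$. It does not depend on $m$, and we call it {\bf transport along $\hat b$}. If $Y$ is defined over $k$, uniqueness gives
\begin{equation}\label{transport}
\sigma(s_w(b_m))=s_{\sigma w}(\sigma b_m)\qquad(\sigma\in\Gamma).
\end{equation}

\begin{Lemma}\label{deficient}
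$\Gamma_1=\{\sigma\in\Gamma_0:\kappa_b(\sigma)\in T_pB\}$, and $\Omega=\kappa_z(\Gamma_1)$ is an open subgroup of $T_pR$.
\end{Lemma}
\pf The first statement is (\ref{dual}) for $X=G$. For the second we may assume $t>0$. For $n$ prime to $p$ consider the finite \'etale cover of $B$
$$Y_n=\{(y,w):\ w\in R_y,\ nw=z(y)\}.$$
Its fibre over $0$ is $R_0[n]=B[n]\times\mu_n^r$. The monodromy acts by affine maps whose linear parts are trivial on $\mu_n^r$ and on the quotient $B[n]$. So its order is prime to $p$. An element of $\Gamma_1$ fixes this fibre, and it fixes $b_m$ for $m$ prime to $p$. By (\ref{transport}) it fixes the fibre over $b$, which consists of the $n$-th division points of $z$. Thus $\Omega\subs T_pR$.

The projection $T_pR\to T_pB$ is an isomorphism. It takes $\Omega$ to $\kappa_b(\Gamma_0)\cap T_pB$, which is open in $T_pB$ by (K).\qed

Next we produce elements of the Kummer group from commutators. The link between commutators and the Weil pairing is familiar from [Ri] and [J].

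\begin{Lemma}\label{comm}
Let $X\in\CC$ and $C=X^\ab$, and let $x\in M_\kb(X)$ have image $a\in M_\kb(C)$ free over $0$. Suppose that $u_X(\chi)=\beta_\chi(a)$, where $\chi\mapsto\beta_\chi$ is a linear map $X^*\to\Hom(C,C^\vee)$. Let $X'$ be the subtorus of $X$ on which all $\chi$ with $\beta_\chi+\beta_\chi^\vee=0$ vanish. Then, for every open subgroup $U$ of $\Gamma_0$ fixing $x$, the group $\kappa_x(U\cap\Gamma_1)$ contains an open subgroup of $VX'$.
\end{Lemma}
\pf Fix a lift $\hat x$ and put $c(\sigma)=\sigma\hat x-\hat x$ for $\sigma\in U$. For $\sigma,\tau\in U$ the commutator $\gamma=(\tau\sigma)^{-1}\sigma\tau$ lies in $U\cap\Gamma_1$, by Lemma~\ref{deficient}. The element
$$\sigma\tau\hat x-\tau\sigma\hat x=(\sigma-1)c(\tau)-(\tau-1)c(\sigma)$$
lies in the Tate space of the torus of $X$. So it is fixed by $\Gamma_0$, and equals $\kappa_x(\gamma)$. Using (\ref{dual}) and the identity $e(u,\beta v)=-e(v,\beta^\vee u)$, we get
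$$\chi(\kappa_x(\gamma))=\pm\,e\big(\kappa_a(\tau),(\beta_\chi+\beta_\chi^\vee)\kappa_a(\sigma)\big).$$
Thus $\kappa_x(\gamma)$ is the value at $(\kappa_a(\tau),\kappa_a(\sigma))$ of a bilinear map $VC\times VC\to VX'$.

The assignment $\chi\mapsto\beta_\chi+\beta_\chi^\vee$ embeds $X'^*$ in $\Hom(C,C^\vee)$. For $\ell\neq p$ the pairing $e$ is perfect, and the group of homomorphisms $C\to C^\vee$, tensored with $\Z_\ell$, embeds in the module of maps $T_\ell C\to T_\ell C^\vee$ with torsion-free cokernel ([M], \S19). By duality, the image of $T_\ell C\otimes T_\ell C$ in $V_\ell X'$ is open for all $\ell\ne p$, and equals $T_\ell X'$ for almost all $\ell$. Also $T_pX'=0$. Since $\kappa_a(U)$ is open by (K), and $\kappa_x(U\cap\Gamma_1)$ is a closed group, the lemma follows.\qed

\begin{Proposition}\label{arith}
Theorem~\ref{main}(i) holds for $F=\kb$.
\end{Proposition}
\pf Choose $h\in H(P(B))$ and $h'\in H'(P(B))$ above $x_0$. Their images in $\hat R(\kb)$ differ by an element of $L(R)$. As $L$ is exact, we may assume that $h'-h\in VW$. Apply Lemma~\ref{comm} to $x_0\in M_\kb(P(B))$; here $a=b$, $\beta_\chi=\chi$ and $X'=W$. Since $L(W)$ is dense in $VW$, we find $\sigma\in\Gamma_1$ with $\sigma h\in h'+L(W)$. Replacing $H$ by $\sigma H$, we may assume that $h=h'$.

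The point $x_0$ is free over $0$, by Lemma~\ref{proj}(ii), so $D=\Hom(P(B),-)x_0$ is exact. Let $\Pi$ be the stabiliser of $h$ in $\Gamma_1$. The preimage of $D$ in either cover is $L+\Hom(P(B),-)h$, so condition (a) of Lemma~\ref{approx} holds. It remains to check (b).

Let $x\in M_\kb(P)$ be free over $D$, where $P=P(C)\times\Gm^j$. Write $(c,y)$ for its image in $C\times\Gm^j$, and $W'$ for the torus of $P(C)$. The point $(x_0,x)$ is free over $0$, and hence so is $(b,c,y)$. Let $U$ be an open subgroup of $\Gamma_0$ fixing $x$, and put
$$K=\kappa_{(x_0,x)}(U\cap\Gamma_1)\subs VP(B)\times VP.$$
We must show that $\kappa_x(U\cap\Pi)=\{v:(0,v)\in K\}$ is open.

A character of $P(B)\times P$ is a triple $\chi=(g,g',\chi'')$, with $g\in\Hom(B,B^\vee)$ and $g'\in\Hom(B,C^\vee)$. Lemma~\ref{comm} applies with $a=(b,c)$ and
$$\beta_\chi=\begin{pmatrix}g&0\\ g'&0\end{pmatrix}.$$
Here $\beta_\chi+\beta_\chi^\vee=0$ if and only if $g^\vee=-g$ and $g'=0$. Hence $K$ contains an open subgroup $K_1$ of $VW\times VW'$.

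Let $U_1$ be the kernel of $\kappa_b$ on $U$. By (K), $\kappa_{(c,y)}(U_1)$ is open in $V(C\times\Gm^j)$. By Lemma~\ref{deficient}, $U_1\subs\Gamma_1$ and $\kappa_z(U_1)\subs T_pR$. As $T_pR=T_pB$, this forces $\kappa_z(U_1)=0$. So $\kappa_{x_0}(U_1)$ is a compact subgroup of $VW$, and $N\kappa_{x_0}(U_1)\times0\subs K_1$ for some $N\ge1$. It follows that $0\times N\kappa_x(U_1)\subs K$.

Thus the compact group $\kappa_x(U\cap\Pi)$ contains an open subgroup of $VW'$ and has open image in $VP/VW'$. So it is open.\qed

We turn to transcendental extensions. Specialisations were already used for this step in [BZ]. The successive corrections in Lemma~\ref{boundary} imitate the usual proof that a simplicial group satisfies the Kan condition.

Let $\xi_1,\dots,\xi_m$ be algebraically independent over $\kb$, with $m\ge1$, and let $E$ be the algebraic closure of $\kb(\xi_1,\dots,\xi_m)$. Let $E_i$ and $E_{ij}$ be the algebraically closed subfields obtained by omitting $\xi_i$, respectively $\xi_i$ and $\xi_j$. Put
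$$\GG=\Aut(E/\kb(\xi_1,\dots,\xi_m)),\qquad \GG_j=\Aut(E_j/\kb(\xi_i:i\ne j)).$$

\begin{Lemma}\label{spec}
Fix $j$ and finitely many elements of the spaces $M_E(X)$. There are an exact subfunctor $M'\subs M_E$ containing $M_{E_j}$ and these elements, a natural retraction $\spc:M'\to M_{E_j}$, and a continuous homomorphism $\iota:\GG_j\to\GG$, such that for $\gamma\in\GG_j$ and $i\ne j$:

(i) $\iota(\gamma)$ extends $\gamma$, and if $\gamma$ is trivial on $E_{ij}$ then $\iota(\gamma)$ is trivial on $E_i$;

(ii) $\spc$ maps $M'\cap M_{E_i}$ into $M_{E_i}$;

(iii) if $\iota(\gamma)$ fixes $x\in M'(X)$, then $\gamma$ fixes $\spc x$ and $\kappa_x(\iota(\gamma))=\kappa_{\spc x}(\gamma)$.
\end{Lemma}
\pf Represent multiples of the given elements by points, and take their coordinates in affine charts over $\kb$. These coordinates are integral over $E_j[\xi_j,1/g(\xi_j)]$ for some non-zero polynomial $g$. Choose $c\in\kb$ with $g(c)\ne0$. The Hahn series field $E_j((\varepsilon^\Q))$ is algebraically closed, so we may embed $E$ in it over $E_j$, with $\xi_j=c+\varepsilon$. Then $E_i\subs E_{ij}((\varepsilon^\Q))$, since the latter field is also algebraically closed.

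Let $O\subs E$ be the induced valuation ring, and put $M'(X)=X(O)\otimes\Q$. The given points lie in $X(O)$. Since $[n]$ is finite, $X(O)$ contains all division points of its elements. The functor $M'$ is left exact. It preserves epimorphisms, because a smooth surjection acquires a section over $O$, a henselian ring with algebraically closed residue field. Let $\spc$ be reduction modulo the maximal ideal. This gives (ii).

Let $\iota(\gamma)$ be the restriction to $E$ of the coefficientwise action of $\gamma$. This gives (i). The stabiliser in $\GG_j$ of an element of $E$ is closed and of finite index, so $\iota$ is continuous. Reduction intertwines $\iota(\gamma)$ with $\gamma$, and it is the identity on $VX$. Reducing $\iota(\gamma)\hat x-\hat x$ therefore gives (iii).\qed

\begin{Lemma}\label{boundary}
(i) If $\sigma_i\in\GG_i$ for $i=1,\dots,m$, and $\sigma_i=\sigma_j$ on $E_{ij}$ for $i\ne j$, then some element of $\GG$ extends all the $\sigma_i$.

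(ii) The functor $D=M_{E_1}+\dots+M_{E_m}$ is exact.

(iii) Let $\Pi\subs\GG$ be the subgroup fixing $E_1,\dots,E_m$. If $x\in M_E(X)$ is free over $D$, and $U$ is an open subgroup of $\GG$ fixing $x$, then $\kappa_x(U\cap\Pi)$ is open in $VX$.
\end{Lemma}
\pf Each part is an induction on $j$, using Lemma~\ref{spec} for the index $j$.

(i) Suppose that $\gamma\in\GG$ extends $\sigma_1,\dots,\sigma_{j-1}$. Then $\gamma^{-1}\sigma_j\in\GG_j$ is trivial on $E_{ij}$ for $i<j$. So $\gamma\,\iota(\gamma^{-1}\sigma_j)$ extends $\sigma_1,\dots,\sigma_j$.

(ii) Put $D_j=M_{E_1}+\dots+M_{E_j}$. This functor preserves epimorphisms. So we need only show that $D_j(X)\cap M_E(Y)=D_j(Y)$ for $Y\subs X$. Let $x=x_1+\dots+x_j\in M_E(Y)$, with $x_i\in M_{E_i}(X)$. Choose $\spc$ defined on all the $x_i$. Then $\spc x\in M_{E_j}(Y)$, and
$$x-\spc x=\sum_{i<j}(x_i-\spc x_i)\in D_{j-1}(X)\cap M_E(Y)=D_{j-1}(Y).$$

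(iii) Let $\Pi_j$ be the subgroup of $\GG$ fixing $E_1,\dots,E_j$. We prove the statement with $\Pi_j$ in place of $\Pi$, for all $x$ and $U$.

Let $j=0$. Multiplying $x$ by an integer, we may regard it as a point of $X(E)$. Since $M_\kb\subs D$, its locus $Y$ over $\kb$ lies in no translate of a proper algebraic subgroup of $X$. For such $Y$, in any characteristic, the number of irreducible components of $[n]^{-1}Y$ is bounded independently of $n$ [BGH]. These components correspond to the orbits of the absolute Galois group of $\kb(x)$ on $[n]^{-1}x$. So $\kappa_x$ maps that Galois group onto an open subgroup of $TX$. Now $U$ contains the absolute Galois group of a finitely generated extension of $\kb(x)$, whose image in that of $\kb(x)$ is open. Hence $\kappa_x(U)$ is open.

Let $j>0$, and choose $\spc$ defined on $x$. Let $U'$ be the open subgroup of those $\gamma\in U$ for which $\iota(\gamma|_{E_j})\in U$. For $\gamma\in U'\cap\Pi_{j-1}$, Lemma~\ref{spec} shows that
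$$\gamma'=\gamma\,\iota(\gamma|_{E_j})^{-1}\in U\cap\Pi_j
\quad\mbox{and}\quad
\kappa_x(\gamma')=\kappa_{x-\spc x}(\gamma).$$
Since $\spc x\in D(X)$, the point $x-\spc x$ is free over $D$. By the induction hypothesis these values fill an open subgroup of $VX$.\qed

\pf {\bf of Theorem~\ref{main}.} (i) Every element of $\Gamma_1$ extends to $F$. So by Proposition~\ref{arith} we may assume that $H$ and $H'$ have the same restriction to $\kb$. Fix a transcendence basis of $F$ over $\kb$. For each finite subset $I$ of it let $F_I$ be the algebraic closure of $\kb(I)$ in $F$. By induction on $|I|$ we construct $\sigma_I\in\Aut(F_I/\kb(I))$ which extends $\sigma_J$ for all $J\subs I$, and which takes the restriction of $H$ to $F_I$ onto that of $H'$.

Put $\sigma_\emptyset=1$. Let $I=\{\xi_1,\dots,\xi_m\}$ and $E=F_I$. By Lemma~\ref{boundary}(i) some $\gamma\in\GG$ extends all the $\sigma_J$ with $J\subsetneq I$. Over $E$, the covers $\gamma H$ and $H'$ have the same restriction to each $E_i$. By Lemma~\ref{boundary}(ii) and (iii), Lemma~\ref{approx} applies to them and gives $\tau\in\Pi$ with $\tau\gamma H=H'$ over $E$. Put $\sigma_I=\tau\gamma$. The union of the $\sigma_I$ is the required automorphism of $F$.

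(ii) Since $VP(B)\to VR$ is surjective, the given sequence lifts to a division sequence $h_0$ in $P(B)$ above $x_0$. By Lemma~\ref{basis} choose a basis $(x_j)$ of $M_F$ over $\Hom(P(B),-)x_0$, and choose arbitrary lifts $h_j$ of the $x_j$. The functor
$$H'=L\oplus\Hom(P(B),-)h_0\oplus\bigoplus_j\Hom(P_j,-)h_j$$
is exact, and it maps onto $M_F$ with the dense kernel $L$. So it satisfies (\ref{dense}) and defines the required cover.

(iii) An automorphism $\sigma$ of $F$ which fixes $k$ and $\Lambda$ restricts to an element of $\Gamma_1$, and
$$\log_{\sigma H}z=\log_Hz+\kappa_z(\sigma).$$
Every element of $\Gamma_1$ arises in this way. So, by (i) and (ii), the classes of covers correspond to the division sequences of $z$ modulo $\Lambda_R+\kappa_z(\Gamma_1)$. Now apply Lemma~\ref{deficient}.\qed

\pf {\bf of Corollary~\ref{count}.} In case (i) we have $R=0$. In case (ii) we have $B\neq0$, and $TR/(\Lambda_R+\Omega)$ maps onto the quotient of $\prod_{\ell\ne p}T_\ell R$ by a countable group. So it has cardinality $2^{\aleph_0}$. If $\sigma_1H$ and $\sigma_2H$ have kernel $\Lambda$, and $\sigma_1=\sigma_2$ on $\Lambda$, then these two covers are isomorphic over the kernel. A torsion-free abelian group of finite rank has countably many automorphisms. So in that case each isomorphism class contains only countably many classes over the kernel.

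For (iii), let $R$ be isogenous to $X_1/X_2$, with $X_2\subs X_1\subs G^n$. By (C1) for $X_2$, the group $\Lambda_{X_1}\subs\Lambda^n$ maps onto $\Lambda_{X_1/X_2}$. Hence $\Lambda_R$ is finitely generated. It is pure and dense in $TR$, so $\Lambda_R\otimes\hat\Z=TR$, and $TR$ has rank $2\dim B+r$.\qed

\begin{Remark}\rm
Algebraic covers with countable kernel exist in every characteristic. Apply Lemma~\ref{basis} to the functor $V$. A countable part of a basis spans an exact subfunctor $L$ which is dense in every $VX$, and the construction in part (ii) of the last theorem applies to $L$. At the other extreme, for $\Lambda=TG$ the only cover is $\hat G(F)$, as was observed for $\Gm$ at the end of [Zi].
\end{Remark}

\section{Theorem~\ref{hor}}

Let $p=0$, and let $g_1,\dots,g_d$ be a basis of the group of all homomorphisms $B\to B^\vee$. For $y\in B$ let $Q_y$ be the extension of $B$ by $\Gm^d$ with class $(g_1y,\dots,g_dy)$. These form a semiabelian scheme $Q$ over $B$, with $Q_0=B\times\Gm^d$ and $Q_b=P(B)$.

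Let $\hat b$ be a division sequence of $b$. Transport along $\hat b$ in the covers $Q[n]$ gives an isomorphism $TQ_0\to TQ_b$. Its restriction
$$\theta_{\hat b}:TB\To TP(B)$$
is a section of the projection. Transporting the points $0\in R_0[n]$ along $\hat b$ in the covers $Y_n$ of Lemma~\ref{deficient} gives a division sequence $\zeta(\hat b)$ of $z$.

\begin{Definition}\rm
An algebraic cover $H$ is {\bf horizontal} if, for every division sequence $\hat b\in H(B)$ of $b$,
$$\theta_{\hat b}(\Lambda_B)\subs H(P(B))\quad\mbox{and}\quad\zeta(\hat b)\in H(R).$$
\end{Definition}

By (\ref{transport}) this property is preserved by $\Aut(F/k)$.

\medskip
\pf {\bf of Theorem~\ref{hor}.} Let $H$ and $H'$ be as in the statement, with kernel functors $L$ and $L'$. These agree on the tori and abelian varieties of $\CC$, which are direct factors of powers of $\Gm^t\times A$. By (K) and density, $TB=\Lambda_B+\kappa_b(\Gamma_0)$. So, after applying to $H$ an extension of an element of $\Gamma_0$, we may assume that some division sequence $\hat b$ of $b$ lies in both $H(B)$ and $H'(B)$.

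By exactness, $L(P(B))$ is spanned by $\theta_{\hat b}(\Lambda_B)$ and $L(\Gm^d)$. The same is true of $L'(P(B))$, so the two are equal. For a simple abelian variety $C\in\CC$, either $P(C)=C$ or $P(C)$ is a direct factor of $P(B)$. By Lemma~\ref{proj}(ii), $G$ is a quotient of $P(A)\times\Gm^t$. Hence $L(G)=L'(G)$, that is $H$ and $H'$ have the same kernel. Both $\log_Hz$ and $\log_{H'}z$ contain $\zeta(\hat b)$. So $H$ and $H'$ are isomorphic, by Theorem~\ref{main}(i).

For the exponential cover, $H(X)=\Lie X$. A division sequence of $b$ in $H(B)$ has the form $\hat b=(\exp(\beta/m))_m$ with $\beta\in\Lie B$. Transport along $\hat b$ is then the lifting of the path $y(s)=\exp(s\beta)$, $0\le s\le1$, because the lift of this path through $[m]$ ends at $\exp(\beta/m)$.

A period $\lambda\in\Lambda_B\subs\Lie Q_0$ continues along the path to periods $\lambda(s)\in\Lie Q_{y(s)}$. The points $\exp(\lambda(s)/n)$ lift the path to $Q[n]$. Hence $\theta_{\hat b}(\lambda)=\lambda(1)\in\Lie P(B)$. Likewise $0\in\Lie R_0$ continues to logarithms $\eta(s)$ of $z(y(s))$, and the points $\exp(\eta(s)/n)$ lift the path to $Y_n$. Hence $\zeta(\hat b)=\eta(1)\in\Lie R$.\qed

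\bigskip
\noindent{\bf References}
\medskip
{\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

[A] E.~Ambrosi, {\em Perfect points of abelian varieties}, Compositio Math. 159 (2023); arXiv:2103.16568

[B] M.~Bays, {\em Categoricity results for exponential maps of 1-dimensional algebraic groups \& Schanuel conjectures for powers and the CIT}, D.Phil. thesis, Oxford, 2009

[BGH] M.~Bays, M.~Gavrilovich and M.~Hils, {\em Some definability results in abstract Kummer theory}, Int. Math. Res. Not. 2014, no.~14, 3975--4000

[BHP] M.~Bays, B.~Hart and A.~Pillay, {\em Universal covers of commutative finite Morley rank groups}, J. Inst. Math. Jussieu 19 (2020); arXiv:1403.4883

[BZ] M.~Bays and B.~Zilber, {\em Covers of multiplicative groups of algebraically closed fields of arbitrary characteristic}, Bull. London Math. Soc. 43 (2011), 689--702

[Be] D.~Bertrand, {\em Galois representations and transcendental numbers}, in {\bf New Advances in Transcendence Theory}, Cambridge Univ. Press, 1988, 37--55

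[DA] M.~D'Addezio, {\em Parabolicity conjecture of $F$-isocrystals}, Ann. of Math. 198 (2023); arXiv:2012.12879

[dJ] A.~J.~de Jong, {\em Homomorphisms of Barsotti--Tate groups and crystals in positive characteristic}, Invent. Math. 134 (1998), 301--333

[De] P.~Deligne, {\em Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77

[FW] G.~Faltings, G.~W\"ustholz et al., {\bf Rational Points}, Vieweg, Braunschweig, 1984

[G] M.~Gavrilovich, {\em Model theory of the universal covering spaces of complex algebraic varieties}, D.Phil. thesis, Oxford, 2006

[HS] G.~Hochschild and J.-P.~Serre, {\em Cohomology of Lie algebras}, Ann. of Math. 57 (1953), 591--603

[JR] O.~Jacquinot and K.~Ribet, {\em Deficient points on extensions of abelian varieties by $\Gm$}, J. Number Theory 25 (1987), 133--151

[J] P.~Jossen, {\em On the Mumford--Tate conjecture for 1-motives}, Invent. Math. 195 (2014); arXiv:1107.5259

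[K] K.~Kedlaya, {\em Full faithfulness for overconvergent $F$-isocrystals}, in {\bf Geometric Aspects of Dwork Theory}, de Gruyter, Berlin, 2004, 819--835

[L] M.~Lazard, {\em Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965)

[M] D.~Mumford, {\bf Abelian Varieties}, Oxford Univ. Press, 1970

[N] M.~Nori, {\em On subgroups of $\GL_n(\mathbb F_p)$}, Invent. Math. 88 (1987), 257--275

[Ri] K.~Ribet, {\em Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. 46 (1979), 745--761

[Za] Yu.~Zarhin, {\em Abelian varieties over fields of finite characteristic}, Cent. Eur. J. Math. 12 (2014); arXiv:1301.5594

[Zi] B.~Zilber, {\em Covers of the multiplicative group of an algebraically closed field of characteristic zero}, J. London Math. Soc. 74 (2006), 41--58

}
\end{document}
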